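\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{notation}[equation]{Notation}
\newtheorem{remark}[equation]{Remark}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\KV}{K_0\mathrm{Var}}

\begin{document}

\title{Tits indices and Rost classes in the Grothendieck ring of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cut-and-paste relations between twisted flag varieties. For arbitrary reductive groups, we prove that every relation predicted by the Tits indices over all field extensions holds in the Grothendieck ring of varieties up to a nilpotent element. This determines, modulo its nilradical, the subring generated by all orthogonal flag varieties and all involution varieties. We also lift Rost's motivic decomposition of Pfister neighbors to an exact identity in the Grothendieck ring. As a first application, we answer Tabuada's question for quadrics: the Grothendieck class determines the quadric of an $n$-dimensional form, over every field of characteristic zero, if and only if $n$ is odd or $n\leq 6$. As a second application, we extend Koll\'ar's description of the subring generated by the conics over a number field to Pfister forms of all higher dimensions.
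\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be a field of characteristic zero, $\KV(k)$ its Grothendieck ring of varieties, and $\bbL:=[\bbA^1]$. Tabuada proved in \cite{Tab1} that the Tits algebras of twisted flag varieties define a motivic measure, i.e., a ring homomorphism, on the subring generated by these varieties. He deduced that certain quadrics are determined by their Grothendieck classes. In \cite{Tab2} he asked for which varieties $[X]=[Y]$ implies $X\simeq Y$. There he established this implication for the quadrics of forms of dimension $\leq 4$, and for all quadrics over a class of fields containing the local and global fields.

This work leaves two problems open. Is a quadric always determined by its class? More generally, which invariants of twisted flag varieties survive the cut-and-paste relations? In this article we solve the first problem in every dimension. We solve the second one up to nilpotent elements, for flag varieties whose isotropy is governed by a single prime.

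\subsection*{Statement of results}
By a {\em flag variety} we mean a smooth projective $k$-variety $X$ together with an action of a connected reductive $k$-group $G$, such that $G_{\overline k}$ is transitive on each connected component of $X_{\overline k}$. We call it {\em inner} if $X$ is geometrically connected and $G$ is an inner form of a split semi-simple group. The varieties considered in \cite{Tab1} are inner. A product of flag varieties is a flag variety for the product of the groups.

Choose a maximal split torus $S\subset G$ and a cocharacter $\lambda$ of $S$ which is orthogonal to no relative root. For a fixed point $x\in X^S$, let $a_x$ be the dimension of the part of $T_xX$ on which $\lambda$ has positive weights. We define the {\em Tits polynomial} of $X$ by
$$\tau(X):=\sum_{x\in X^S(k)}t^{a_x}\in\bbZ[t]\,.$$
It counts the cells of the relative Bruhat decomposition of $X(k)$. It is independent of the choices, because $a_x$ depends only on the Weyl chamber of $\lambda$ and all pairs (torus, chamber) are conjugate under $G(k)$. Clearly, $\tau(X\times X')=\tau(X)\tau(X')$.

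\begin{notation}
We denote by $\KV(k)^{\mathrm{fl}}$ the subring of $\KV(k)$ generated by the flag varieties. It contains $\bbL=[\bbP^1]-1$. For $j\geq0$, we put $P_j:=1+\bbL+\cdots+\bbL^{j-1}$, so that $P_0=0$.
\end{notation}

A field is called {\em $p$-special} if the degree of each of its finite extensions is a power of the prime $p$.

\begin{theorem}\label{thm:measure}
For every extension $F/k$ with $F$ $p$-special, the assignment $X\mapsto\tau(X_F)$ defines a motivic measure $\mu_F\colon \KV(k)^{\mathrm{fl}}\to\bbZ[t]$, and $\mu_F(\bbL)=t$.
\end{theorem}

Over a $p$-special field, the Tits polynomial is the {\em Tate trace} of De Clercq and Qu\'eguiner-Mathieu \cite{DQ}, an invariant of Chow motives which for quadrics goes back to Vishik \cite{Vishik}. Theorem \ref{thm:measure} only transports their invariant to the Grothendieck ring. The opposite direction cannot be read off from motives. It is our first main result.

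\begin{theorem}\label{thm:nil}
Let $X_1,\ldots,X_r$ be flag varieties and $c_1,\ldots,c_r\in\bbZ[t]$. Assume that $\sum_i c_i\,\tau((X_i)_F)=0$ for every field extension $F/k$. Then the class $\xi:=\sum_i c_i(\bbL)[X_i]\in\KV(k)$ has the following properties:
\begin{itemize}
\item[(i)] It is nilpotent.
\item[(ii)] When all the $X_i$ are inner, it is annihilated by an element of $1+\bbL\,\bbZ[\bbL]$.
\end{itemize}
\end{theorem}

We call a flag variety $X$ {\em $p$-primary} if $\tau(X_F)=\tau(X_{F'})$ for every extension $F/k$ and every finite extension $F'/F$ of degree prime to $p$. The varieties of isotropic flags of a quadratic form and the involution varieties are $2$-primary. The flag varieties of a central simple algebra of $p$-power index are $p$-primary; see Example \ref{ex:primary}.

\begin{corollary}\label{cor:structure}
Let $\KV(k)^{(p)}$ be the subring of $\KV(k)$ generated by the $p$-primary flag varieties.
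\begin{itemize}
\item[(i)] For every extension $F/k$, the assignment $X\mapsto\tau(X_F)$ defines a motivic measure $\mu_F\colon\KV(k)^{(p)}\to\bbZ[t]$.
\item[(ii)] The intersection of the kernels of these measures is the nilradical of $\KV(k)^{(p)}$.
\item[(iii)] The class $\bbL$ is not a zero divisor in the subring generated by the inner $p$-primary flag varieties.
\end{itemize}
\end{corollary}

Thus the reduced quotient of $\KV(k)^{(p)}$ is the ring generated by the functions $F\mapsto\tau(X_F)$. Every motivic measure on $\KV(k)^{(p)}$ with values in a reduced ring factors through this ring of functions. Item (iii) contrasts with Borisov's theorem that $\bbL$ is a zero divisor in the full Grothendieck ring \cite{Borisov}.

Our second main result is an exact relation. All quadratic forms are non-degenerate. We write $Q_q$ for the projective quadric of $q$, which is empty when $\dim q\leq1$. Given a Pfister form $\pi$ of dimension $2m\geq2$, let $A_\pi$ be the affine quadric $\{\pi=1\}$. We define the {\em Rost class} of $\pi$ by
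$$R_\pi:=1+\bbL^{2m-1}-[A_\pi]\in\KV(k)\,.$$

\begin{theorem}\label{thm:Rost}
Let $\pi\simeq q\perp q'$ be a Pfister form of dimension $2m$, where $\dim q=m+s$ and $0\leq s\leq m$. Then
$$[Q_q]=P_s\,R_\pi+\bbL^s\,[Q_{q'}]\qquad\text{in }\KV(k)\,.$$
In particular, $[Q_q]=[Q_{q'}]$ whenever $\dim q=\dim q'$.
\end{theorem}

The corresponding decomposition of Chow motives is due to Rost \cite{Rost}. Forms $q$ and $q'$ as in the last assertion are known as {\em half-neighbors}.

\begin{remark}[Limitations]
We do not determine the nilradical in Corollary \ref{cor:structure}(ii), and we prove nothing about birationality. In particular, Amitsur's conjecture, which is discussed in \cite{Tab1}, is not settled here.

When several primes are involved, the measures of Theorem \ref{thm:measure} do not detect nilpotence. Let $C$ be a non-split conic and $B$ a non-split Severi--Brauer surface. All these measures vanish on $([\bbP^1]-[C])([\bbP^2]-[B])$. However, this class is sent to $1$ by the motivic measure which counts the components of a smooth projective variety having a rational point.
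\end{remark}

\section{Applications}

\subsection{Quadric hypersurfaces}
\begin{theorem}\label{thm:quadrics}
Let $n\geq3$ be an integer.
\begin{itemize}
\item[(i)] Assume that $n$ is odd or $n\leq6$. If $q$ and $q'$ are $n$-dimensional forms over $k$ with $[Q_q]=[Q_{q'}]$, then $Q_q\simeq Q_{q'}$.
\item[(ii)] Assume that $n\geq8$ is even. Over the rational function field $\bbQ(u)$ there are $n$-dimensional forms $q$ and $q'$ with $[Q_q]=[Q_{q'}]$ and $Q_q\not\simeq Q_{q'}$. When $8$ divides $n$, they can be chosen anisotropic.
\end{itemize}
\end{theorem}

Item (i) needs no hypothesis on the discriminant or on the Witt ring of $k$. It follows quickly from Corollary \ref{cor:structure}(i) and a theorem of Izhboldin \cite{Izh}. The idea of using half-neighbors in item (ii) is also taken from Izhboldin, who used them to construct non-isomorphic quadrics with isomorphic motives. The new point is the equality of their Grothendieck classes.

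\begin{example}
The following two quadrics in $\bbP^7_{\bbQ(u)}$ have the same class and are not isomorphic:
$$x_1^2+\cdots+x_5^2+x_6^2+u(x_7^2+2x_8^2)=0\,,\qquad x_1^2+\cdots+x_5^2+2x_6^2+u(x_7^2+x_8^2)=0\,.$$
By \cite{Tab2}, no such pair exists over $\bbQ$.
\end{example}

\subsection{Involution varieties}
Let $(A,\sigma)$ be a central simple $k$-algebra of degree $\geq3$ with an orthogonal involution, and let $\mathrm{Iv}(A,\sigma)\subset\mathrm{SB}(A)$ be its involution variety. When $A_F$ is split, $\sigma_F$ is adjoint to a quadratic form, and we write $i_F(A,\sigma)$ for the Witt index of this form. Otherwise, we put $i_F(A,\sigma):=0$.

\begin{theorem}\label{thm:inv}
For two such algebras with involution, the following conditions are equivalent:
\begin{itemize}
\item[(i)] The varieties $\mathrm{Iv}(A,\sigma)$ and $\mathrm{Iv}(A',\sigma')$ have the same image under every motivic measure on $\KV(k)$ with values in a reduced ring.
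\item[(ii)] We have $\deg A=\deg A'$, and $i_F(A,\sigma)=i_F(A',\sigma')$ for every extension $F/k$.
\end{itemize}
\end{theorem}

\begin{remark}[Twisted Grassmannians]
Let $A$ and $A'$ be central simple algebras of the same degree which generate the same subgroup of $\mathrm{Br}(k)$. They have the same index over every extension of $k$. By Theorem \ref{thm:nil}, the difference $[\mathrm{Gr}(d;A)]-[\mathrm{Gr}(d;A')]$ is nilpotent, and it vanishes as soon as it is annihilated by a power of $\bbL$. For $d=1$, its vanishing was conjectured by Lin, Sechin and Shinder \cite[Conj.~1.1]{LSS}, who proved the analogue for integral Chow motives.
\end{remark}

\subsection{Products of Pfister quadrics over number fields}
Let $k$ be a number field and $\mathsf{k}_\ast$ its Milnor $K$-ring modulo $2$. Every element $\alpha\in\mathsf{k}_n$, with $n\geq2$, is a symbol. Hence it determines an $n$-fold Pfister form $\pi_\alpha$ and a Rost class $R_\alpha:=R_{\pi_\alpha}$. Let $\mathcal I$ be the set of finitely generated homogeneous ideals of $\mathsf{k}_\ast$ contained in $\mathsf{k}_{\geq2}$, including the zero ideal.

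\begin{theorem}\label{thm:number}
For $I\in\mathcal I$, let $R_I:=R_{\alpha_1}\cdots R_{\alpha_r}$, where $\alpha_1,\ldots,\alpha_r$ is a minimal system of homogeneous generators of $I$.
\begin{itemize}
\item[(i)] The class $R_I$ depends only on $I$.
\item[(ii)] The subring of $\KV(k)$ generated by $\bbL$ and all the $R_\alpha$ is a free module over the polynomial ring $\bbZ[\bbL]$, with basis $\{R_I\}_{I\in\mathcal I}$.
\end{itemize}
\end{theorem}

By Theorem \ref{thm:Rost}, this subring contains the classes of all products of Pfister quadrics of positive dimension. When $\alpha$ has degree $2$, the class $R_\alpha$ is that of the associated conic. The ideals generated in degree $2$ therefore give back Koll\'ar's description of the subring generated by conics \cite{Kollar}.

\section{Preliminaries}
All fields have characteristic zero. For $\eta\in\KV(k)$, we write $\eta_F$ for its image in $\KV(F)$. We use the structure theory of reductive groups as in \cite{BT,Tits}, and the basic theory of quadratic forms as in \cite{Lam}.

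\subsection*{Fibrations}
\begin{lemma}\label{lem:fib}
Let $Z\to B$ be a morphism of $k$-varieties, $\eta\in\KV(k)$, and $\Sigma\subset\KV(k)$ a multiplicative subset. Assume that, for every scheme point $b\in B$, the class $[Z_b]-\eta_{k(b)}$ is annihilated by an element of $\Sigma$. Then $[Z]-\eta[B]$ is annihilated by an element of $\Sigma$.
\end{lemma}
\begin{proof}
Let $b$ be a generic point of $B$, and let $f\in\Sigma$ annihilate $[Z_b]-\eta_{k(b)}$. This equality follows from finitely many isomorphisms and cut-and-paste relations over $k(b)$. They all spread out over an open neighborhood $U$ of $b$. Taking total spaces gives $f\cdot([Z_U]-\eta[U])=0$. We conclude by noetherian induction, applied to $B\setminus U$.
\end{proof}

We will often take $Z=\emptyset$ or $\Sigma=\{1\}$.

\subsection*{Bruhat decomposition}
Let $(G,X)$ be a flag variety, let $S$ and $\lambda$ be as in the introduction, and let $M:=Z_G(S)=Z_G(\lambda)$. We define the {\em defect} of $X$ by
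$$\nu(X):=\big(\mathrm{rank}\,G_{\overline k}-\dim S\big)+\big(\#\pi_0(X_{\overline k})-\#\pi_0(X)\big)\,.$$
Both summands are non-negative, and neither increases under field extension. The decomposition in the next lemma is the one used for motives in \cite{Brosnan,CGM}.

\begin{lemma}\label{lem:Bruhat}
Let $\mathcal Y$ be the set of connected components of $X^S$ without rational points.
\begin{itemize}
\item[(i)] We have $[X]=\tau(X)(\bbL)+\sum_{Y\in\mathcal Y}\bbL^{a_Y}[Y]$ for some integers $a_Y\geq0$. The varieties $Y$ are smooth and projective.
\item[(ii)] If $\nu(X_F)=\nu(X)$, then $X^S(F)=X^S(k)$ and $\tau(X_F)=\tau(X)$. In particular, $\nu(X_{k(y)})<\nu(X)$ for every point $y$ of every $Y\in\mathcal Y$.
\item[(iii)] If $X$ is connected and has a rational point, then $\tau(X)$ has constant term $1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The fixed locus $X^\lambda$ is smooth and projective. At each of its geometric points $x$, the surjection $\mathrm{Lie}\,G\to T_xX$ induces a surjection $\mathrm{Lie}\,M\to T_xX^\lambda$ on the parts of weight zero. Hence $M$ is transitive on each geometric component of $X^\lambda$, with parabolic stabilizers. These stabilizers contain the central torus $S$, so $X^\lambda=X^S$. The group $M$ has no proper parabolic $k$-subgroup, so a component with a rational point consists of that point alone.

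By the Bia{\l}ynicki-Birula decomposition (see \cite[\S3]{Brosnan} for non-closed fields), $X$ is a disjoint union of locally closed affine bundles over the components of $X^\lambda$. The rank of the bundle at $x$ is $a_x$. This gives the formula.

(ii) The hypothesis says that $S_F$ is a maximal split torus of $G_F$ and that the components of $X$ stay connected over $F$. Let $x\in X^S(F)$, and let $X_0$ be the component of $X$ on which it lies. Then $(X_0)_F$ is connected and has a rational point, so $X_0$ is geometrically connected.

The stabilizer of $x$ is a parabolic $F$-subgroup containing the maximal split torus $S_F$. It is therefore the parabolic subgroup attached to a cocharacter of $S_F$. Since $S$ is split, this subgroup descends to a $k$-subgroup $P\subset G$. Parabolic subgroups are self-normalizing, so $x$ is the only geometric point of $X_0$ fixed by $P$. Hence $x$ is defined over $k$. The other assertions follow.

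(iii) The minimal parabolic $k$-subgroup attached to $\lambda$ fixes a rational point $x$ of $X$. All the weights of $\lambda$ on $T_xX$ are negative, so $a_x=0$. For any point $x'\in X^S(k)$ with $a_{x'}=0$, the cell of $x'$ with respect to $-\lambda$ is open. Since $X$ is irreducible, we must have $x'=x$.
\end{proof}

\begin{example}\label{ex:primary}
By Lemma \ref{lem:Bruhat}(ii), a flag variety is $p$-primary if, over every extension of $k$, its defect is unchanged by finite extensions of degree prime to $p$. For the varieties of isotropic flags of a quadratic form and $p=2$, this follows from Springer's theorem on extensions of odd degree. For the flag varieties of $SL_1(A)$, with $A$ of $p$-power index, it holds because such extensions preserve the index.

Let $q$ have dimension $n\geq3$ and Witt index $i$. A maximal split torus of $SO(q)$ fixes exactly $2i$ rational points of $Q_q$, namely the isotropic lines of the $i$ hyperbolic planes of a Witt decomposition. Their cells have dimensions $0,\ldots,i-1$ and $n-1-i,\ldots,n-2$. Therefore
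\begin{equation}\label{eq:tauQ}
\tau(Q_q)=(1+t+\cdots+t^{i-1})(1+t^{n-1-i})\,.
\end{equation}
If $A_F$ is not split, then $\mathrm{Iv}(A,\sigma)$ has no $F$-point. Hence \eqref{eq:tauQ}, with $n=\deg A$ and $i=i_F(A,\sigma)$, also computes $\tau(\mathrm{Iv}(A,\sigma)_F)$. The index of $A$ is a power of $2$, so involution varieties are $2$-primary.
\end{example}

\subsection*{Quadratic forms}
Let $\bbH$ be the hyperbolic plane and $q$ a form of dimension $n\geq0$. The quadric $xy+q=0$ is the union of the affine space $\{x\neq0\}$ and of a cone over $Q_q$. Its class is thus $\bbL^n+1+\bbL[Q_q]$. By induction, for $j\geq1$ we obtain
\begin{equation}\label{eq:hyp}
[Q_{q\perp j\bbH}]=P_j\,(1+\bbL^{n+j-1})+\bbL^j[Q_q]\,.
\end{equation}
This also holds trivially for $j=0$. We will use two theorems of Pfister \cite[Ch.~X]{Lam}: an isotropic Pfister form is hyperbolic, and every non-zero value of a Pfister form is a similarity factor of it.

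\section{Proof of Theorem \ref{thm:measure}}
Given a Chow motive $N$ over $F$ with $\bbF_p$-coefficients, let $r_i(N)$ be the rank of the composition pairing
$$\mathrm{Hom}(\bbF_p(i),N)\times\mathrm{Hom}(N,\bbF_p(i))\longrightarrow\bbF_p\,.$$
Here the motive of $\bbP^1$ is $\bbF_p\oplus\bbF_p(1)$. For the motive of a smooth projective variety, this is the intersection pairing modulo $p$ between cycles of dimension $i$ and cycles of codimension $i$. Its rank is finite, because cycles modulo numerical equivalence form a finitely generated group.

The polynomial $\rho(N):=\sum_ir_i(N)t^i$ is additive on direct sums, and $\rho(N(1))=t\rho(N)$. By the blow-up and projective bundle formulas for motives \cite{Manin}, it satisfies the relations of Bittner's presentation of the Grothendieck ring \cite[Thm.~3.1]{Bittner}. We obtain an additive map $\rho\colon\KV(F)\to\bbZ[t]$ with $\rho(1)=1$ and $\rho(\bbL\eta)=t\rho(\eta)$.

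Let $Y$ be a smooth projective $F$-variety without rational points. Since $F$ is $p$-special, the degree of every closed point of $Y$ is divisible by $p$, and so $\rho([Y])=0$. Lemma \ref{lem:Bruhat}(i), applied over $F$, now gives $\rho([X_F])=\tau(X_F)$ for every flag variety $X$.

The classes of flag varieties span $\KV(k)^{\mathrm{fl}}$ additively, and $\tau$ is multiplicative. Hence $\eta\mapsto\rho(\eta_F)$ is a ring homomorphism on this subring. \qed

\section{Proof of Theorem \ref{thm:nil}}
Replacing the groups by their product, we may assume that all the $X_i$ are flag varieties for the same group $G$. This does not change the Tits polynomials. Let $X:=\coprod_iX_i$, and let $\mathcal Y$ be as in Lemma \ref{lem:Bruhat}. That lemma, together with the hypothesis for $F=k$, yields
\begin{equation}\label{eq:ideal}
\xi\in\sum_{Y\in\mathcal Y}\bbZ[\bbL]\cdot[Y]\,.
\end{equation}
We prove both items by induction on $\nu(X)$, for all base fields at once. The hypothesis of the theorem is preserved by field extension. If $\nu(X)=0$, then $\mathcal Y$ is empty by Lemma \ref{lem:Bruhat}(ii), and so $\xi=0$.

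\smallskip

{\bf Item (i).} The induction is modeled on the proofs of Rost nilpotence in \cite{Brosnan,CGM}. Let $y$ be a point of some $Y\in\mathcal Y$. By Lemma \ref{lem:Bruhat}(ii) and the induction hypothesis, $\xi_{k(y)}$ is nilpotent. Apply Lemma \ref{lem:fib} with $Z=\emptyset$, $B=Y$, $\eta=\xi$, and $\Sigma$ the set of powers of $\xi$. We find an integer $N$ such that $\xi^N[Y]=0$ for all $Y\in\mathcal Y$. By \eqref{eq:ideal}, it follows that $\xi^{N+1}=0$.

\smallskip

{\bf Item (ii).} Now $G$ is semi-simple of inner type and the $X_i$ are geometrically connected. Thus the defect drops over an extension $E/k$ if and only if the split rank of $G$ increases.

For each vertex of the Dynkin diagram, consider the variety of maximal parabolic subgroups of $G$ of that type. The split rank of $G_E$ is the number of these varieties having an $E$-point \cite{Tits}. Let $T_1,\ldots,T_l$ be those without a $k$-point. Then
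\begin{equation}\label{eq:test}
\nu(X_E)<\nu(X)\quad\Longleftrightarrow\quad T_j(E)\neq\emptyset\ \text{ for some }j\,.
\end{equation}
Put $\Sigma:=1+\bbL\,\bbZ[\bbL]$. By \eqref{eq:test}, the induction hypothesis applies over every residue field of every $T_j$. Lemma \ref{lem:fib} then provides $f\in\Sigma$ such that
\begin{equation}\label{eq:f}
f\,\xi\,[T_j]=0\qquad\text{for all }j\,.
\end{equation}

Let $\mathcal P_j$ be the set of the polynomials $\tau((T_j)_E)$, where $E$ runs over the extensions with $T_j(E)\neq\emptyset$. This set is finite: the degrees are bounded by $\dim T_j$, and the coefficients are non-negative and bounded by the order of the Weyl group. Its elements have constant term $1$, by Lemma \ref{lem:Bruhat}(iii). Consider the class
$$\Theta:=\prod_{j=1}^l\ \prod_{g\in\mathcal P_j}\big(g(\bbL)-[T_j]\big)\,.$$
Expanding the product expresses $\Theta$ as a $\bbZ[\bbL]$-linear combination of flag varieties. Over a field $F$, the corresponding combination of Tits polynomials is $\prod_{j,g}(g-\tau((T_j)_F))$. It vanishes whenever some $T_j$ has an $F$-point. By item (i), the class $\Theta_E$ is therefore nilpotent whenever some $T_j$ has an $E$-point.

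By Lemma \ref{lem:Bruhat}(ii) and \eqref{eq:test}, this applies to every residue field of every $Y\in\mathcal Y$. Lemma \ref{lem:fib} gives an integer $N$ with $\Theta^N[Y]=0$ for all $Y\in\mathcal Y$. Hence $\Theta^N\xi=0$, by \eqref{eq:ideal}.

Finally, $\Theta^N$ is congruent to an element $h\in\Sigma$ modulo the ideal generated by the $[T_j]$. Using \eqref{eq:f}, we conclude that $fh\,\xi=f\,\Theta^N\xi=0$. \qed

\section{Proof of Corollary \ref{cor:structure}}
{\bf Item (i).} Let $F'$ be the fixed field of a pro-$p$ Sylow subgroup of $\mathrm{Gal}(\overline F/F)$. It is $p$-special, and it is a filtered union of finite extensions of $F$ of degree prime to $p$. Let $X$ be a $p$-primary flag variety. The defect of $X_{F'}$ is attained over one of these finite extensions, say $F_1$. By Lemma \ref{lem:Bruhat}(ii), we have $\tau(X_{F'})=\tau(X_{F_1})=\tau(X_F)$. The required measure is thus the restriction of the measure $\mu_{F'}$ of Theorem \ref{thm:measure}.

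\smallskip

{\bf Item (ii).} Nilpotent elements lie in all the kernels, because $\bbZ[t]$ is reduced. Conversely, products of $p$-primary flag varieties are $p$-primary, so every element of $\KV(k)^{(p)}$ is an integral combination of such varieties. If it lies in all the kernels, then it is nilpotent by Theorem \ref{thm:nil}(i).

\smallskip

{\bf Item (iii).} Let $\xi$ be an integral combination of inner $p$-primary flag varieties such that $\bbL\xi=0$. Then $t\mu_F(\xi)=0$, and so $\mu_F(\xi)=0$, for every $F$. By Theorem \ref{thm:nil}(ii), we have $(1+\bbL h)\xi=0$ for some $h\in\bbZ[\bbL]$. Hence $\xi=0$. \qed

\section{Proof of Theorem \ref{thm:Rost}}
Put $j:=\dim q'=m-s$ and
$$\xi:=[Q_q]-P_sR_\pi-\bbL^s[Q_{q'}]\,.$$
We will show that $\xi$ is annihilated by a power of $\bbL$ and by a polynomial in $\bbL$ with constant term $1$.

We begin with the hyperbolic case. The affine quadric $\sum_{i=1}^mx_iy_i=c$ has class $(\bbL^m-1)\bbL^{m-1}$ when $c\neq0$, and class $(\bbL^m-1)\bbL^{m-1}+\bbL^m$ when $c=0$. Hence, over every field $E$ such that $\pi_E$ is hyperbolic, we have
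\begin{equation}\label{eq:split}
[\{\pi_E=0\}]=[A_\pi]_E+\bbL^m\,,\qquad (R_\pi)_E=1+\bbL^{m-1}\,,\qquad [Q_\pi]_E=P_m(1+\bbL^{m-1})\,.
\end{equation}

\smallskip

{\bf Step 1: $\bbL^j\xi=0$.} We compute the class of the projective quadric
$$Z:=\{[y:x]\mid\pi(y)=q'(x)\}$$
in two ways. Since $\pi\perp-q'\simeq q\perp j\bbH$ and $\dim q+j=2m$, formula \eqref{eq:hyp} gives
\begin{equation}\label{eq:first}
[Z]=P_j(1+\bbL^{2m-1})+\bbL^j[Q_q]\,.
\end{equation}

The locus $x=0$ in $Z$ is $Q_\pi$. Its complement maps to $\bbP^{j-1}$ by $[y:x]\mapsto[x]$. Take a point of $\bbP^{j-1}$ with residue field $E$, represented by a vector $x\in E^j$. The fiber over it is the affine quadric $\{\pi_E(y)=q'(x)\}$. There are two cases.
\begin{itemize}
\item If $q'(x)\neq0$, then $q'(x)$ is a value of $\pi_E$, and hence a similarity factor of $\pi_E$. The fiber is isomorphic to $(A_\pi)_E$.
\item If $q'(x)=0$, then $\pi_E$ is isotropic, and hence hyperbolic. By \eqref{eq:split}, the fiber has class $[A_\pi]_E+\bbL^m$.
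\end{itemize}
Applying Lemma \ref{lem:fib}, with $\Sigma=\{1\}$, over $Q_{q'}$ and over its complement, we obtain
\begin{equation}\label{eq:second}
[Z]=[Q_\pi]+P_j[A_\pi]+\bbL^m[Q_{q'}]\,.
\end{equation}
Comparing \eqref{eq:first} and \eqref{eq:second} yields
\begin{equation}\label{eq:key}
\bbL^j[Q_q]-\bbL^m[Q_{q'}]=[Q_\pi]-P_jR_\pi\,.
\end{equation}

This identity holds for every orthogonal decomposition of $\pi$. Being a Pfister form, $\pi$ has a decomposition $\varphi\perp a\varphi$ with $a\in k^\times$. For this decomposition, $j=m$ and the left-hand side of \eqref{eq:key} is zero. Therefore
\begin{equation}\label{eq:Pfister}
[Q_\pi]=P_mR_\pi\,.
\end{equation}
We substitute this into \eqref{eq:key} for the given decomposition. Since $P_m-P_j=\bbL^jP_s$, we get $\bbL^j\xi=0$.

If $m=1$, the theorem follows at once: either $j=0$, or $s=0$ and both quadrics are empty. From now on we assume that $m\geq2$.

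\smallskip

{\bf Step 2: $P_m^2(1+\bbL^{m-1})\,\xi=0$.} Let $E$ be the residue field of a point of $Q_\pi$. Then $\pi_E$ is hyperbolic, so $q_E\simeq-q'_E\perp s\bbH$ by Witt cancellation. Formulas \eqref{eq:hyp} and \eqref{eq:split} show that $\xi_E=0$. By Lemma \ref{lem:fib}, we have $[Q_\pi]\,\xi=0$.

Now let $T$ be one of the varieties $Q_q$, $Q_{q'}$, $Q_\pi$. The form $\pi$ is hyperbolic over every residue field of $T$. So Lemma \ref{lem:fib} and \eqref{eq:split} give
$$[Q_\pi]\,[T]=P_m(1+\bbL^{m-1})\,[T]\,.$$
By \eqref{eq:Pfister}, the class $P_m\xi$ is a $\bbZ[\bbL]$-linear combination of these three classes $[T]$. Consequently,
$$P_m(1+\bbL^{m-1})\cdot P_m\xi=[Q_\pi]\cdot P_m\xi=0\,.$$

\smallskip

{\bf Conclusion.} Since $m\geq2$, the polynomial in Step 2 has constant term $1$. Together with $\bbL^j$, it generates the unit ideal of $\bbZ[\bbL]$. Hence $\xi=0$. \qed

\section{Proof of Theorem \ref{thm:quadrics}}
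Two forms of dimension $\geq3$ define isomorphic quadrics if and only if they are similar.

\smallskip

{\bf Item (i).} By Corollary \ref{cor:structure}(i), the two quadrics have the same Tits polynomial over every extension of $k$. Evaluating \eqref{eq:tauQ} at $t=1$, we see that $q$ and $q'$ have the same Witt index over every extension of $k$.

Izhboldin proved that two anisotropic forms with this property, of the same dimension, are similar if this dimension is odd or at most $6$; see \cite{Izh} and also \cite{Hoffmann}. We apply this to the anisotropic parts of $q$ and $q'$. It follows that $q$ and $q'$ are similar.

\smallskip

{\bf Item (ii).} Consider the anisotropic Pfister forms $\pi_r:=2^{r-1}\times\langle1,u\rangle$ over $\bbQ(u)$, of dimension $2^r$. Let $n>0$ be divisible by $8$, and let $r$ be the smallest integer with $2^r>n$. We claim that $\pi_r$ has two non-similar $n$-dimensional subforms whose quadrics have the same class. We argue by induction on $n$.

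Suppose first that $n=2^{r-1}$. Put
$$q:=\big((n-2)\times\langle1\rangle\big)\perp u\langle1,2\rangle\,,\qquad q':=\langle1,1\rangle\perp u\big(((n-3)\times\langle1\rangle)\perp\langle2\rangle\big)\,.$$
Since $\langle2,2\rangle\simeq\langle1,1\rangle$, we have $q\perp q'\simeq\pi_r$. Theorem \ref{thm:Rost} gives $[Q_q]=[Q_{q'}]$.

The residue forms of $q$ and $q'$ at $u=0$ are positive definite, hence anisotropic. By Springer's theorem on complete discretely valued fields \cite[Ch.~VI]{Lam}, the unordered pair of similarity classes of the two residue forms depends only on the similarity class of the form. For both $q$ and $q'$, the residue forms have dimensions $2$ and $n-2\neq2$. The binary ones are $\langle1,2\rangle$ and $\langle1,1\rangle$, which have different determinants in $\bbQ^\times/\bbQ^{\times2}$. Hence $q$ and $q'$ are not similar.

Suppose now that $2^{r-1}<n<2^r$. By induction, there are non-similar subforms $\varphi,\varphi'$ of $\pi_{r-1}\subset\pi_r$, of dimension $2^r-n$, with $[Q_\varphi]=[Q_{\varphi'}]$. Let $q$ and $q'$ be their orthogonal complements in $\pi_r$. Theorem \ref{thm:Rost} gives $[Q_q]=[Q_{q'}]$. If $q\simeq cq'$, then $c$ is a quotient of two values of $\pi_r$, so $c\pi_r\simeq\pi_r$. Witt cancellation then yields $\varphi\simeq c\varphi'$, a contradiction. This proves the claim.

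For an arbitrary even $n\geq8$, add $(n-8)/2$ hyperbolic planes to both $8$-dimensional forms. The resulting forms are still non-similar, and their quadrics have the same class by \eqref{eq:hyp}. \qed

\section{Proof of Theorem \ref{thm:inv}}
Condition (i) says that the difference of the two classes is nilpotent. Both varieties are $2$-primary, by Example \ref{ex:primary}. So Corollary \ref{cor:structure}(ii) shows that (i) holds if and only if their Tits polynomials agree over every extension of $k$.

These polynomials are given by \eqref{eq:tauQ}, with $n=\deg A$ and $i=i_F(A,\sigma)$. Over $\overline k$ the degree of the polynomial is $n-2$, and over any $F$ its value at $t=1$ is $2i$. Hence the polynomials agree over every extension if and only if (ii) holds. \qed

\section{Proof of Theorem \ref{thm:number}}
We use the following classical facts.
\begin{itemize}
\item[(a)] Over any field, two $n$-fold Pfister forms are isometric if and only if their symbols in Milnor $K$-theory modulo $2$ are equal \cite{EL}.
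\item[(b)] For a number field, $\mathsf{k}_2$ is the $2$-torsion of the Brauer group, and it consists of symbols. For $n\geq3$, restriction to the real places gives an isomorphism $\mathsf{k}_n\simeq\bigoplus_{v\text{ real}}\bbZ/2$ \cite[Appendix]{Milnor}. By weak approximation, $\mathsf{k}_n$ then also consists of symbols.
\item[(c)] If an anisotropic Pfister form $\pi$ becomes hyperbolic over the function field of a Pfister quadric $Q_{\pi'}$, then $\pi'$ is a subform of $\pi$ \cite[Ch.~X]{Lam}.
\end{itemize}

\smallskip

{\bf Item (i).} Let $\alpha,\beta$ be homogeneous of degree $\geq2$, and let $\gamma$ be homogeneous of degree $\deg\beta-\deg\alpha\geq0$. Theorem \ref{thm:Rost} with $s=1$ gives $R_\alpha=[Q_q]-\bbL[Q_{q'}]$, where $q$ and $q'$ are subforms of $\pi_\alpha$. The symbol $\alpha$ vanishes over every residue field of $Q_q$ and of $Q_{q'}$. Over these fields, $\pi_\beta$ and $\pi_{\beta+\gamma\alpha}$ are isometric, by (a). Lemma \ref{lem:fib} then yields
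\begin{equation}\label{eq:move}
R_\alpha R_\beta=R_\alpha R_{\beta+\gamma\alpha}\,.
\end{equation}

Let $I^{<n}$ be the ideal generated by the elements of $I$ of degree $<n$. In a minimal system of generators, those of degree $n$ form a basis of the $\bbF_2$-vector space $I_n/(I^{<n})_n$. The groups $GL_d(\bbF_2)$ are generated by elementary matrices. Working degree by degree, we can therefore pass from one minimal system to any other by adding to one generator a homogeneous multiple of another, finitely many times. By \eqref{eq:move}, these operations preserve the product of the Rost classes.

\smallskip

{\bf Item (ii).} Consider a product $R_{\alpha_1}\cdots R_{\alpha_r}$ in which some $\alpha_i$, of degree $n$, lies in the ideal generated by the others. By \eqref{eq:move}, we may replace $\alpha_i$ with $0\in\mathsf{k}_n$, whose Rost class is $1+\bbL^{2^{n-1}-1}$. Hence the $R_I$ span the subring over $\bbZ[\bbL]$.

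Let $\alpha_1,\ldots,\alpha_r$ be a minimal system of generators of $I\in\mathcal I$, ordered by increasing degree. Let $F_j$ be the function field of $Q_{\pi_{\alpha_1}}\times\cdots\times Q_{\pi_{\alpha_j}}$, with $F_0=k$, and put $F_I:=F_r$. We claim that an element $\beta\in\mathsf{k}_n$, with $n\geq2$, vanishes over $F_I$ only if $\beta\in I$.

Suppose that $\beta$ vanishes over $F_j$ but not over $F_{j-1}$, and that $\deg\alpha_j\geq n$. By (a) and (c), we have $\deg\alpha_j=n$, and $\beta+\alpha_j$ vanishes over $F_{j-1}$. By (b), the element $\beta+\alpha_j$ is again a symbol, so we can repeat the argument. After modifying $\beta$ by an element of $I$, we may thus assume that $\beta$ vanishes over $F_l$, where $\alpha_1,\ldots,\alpha_l$ are the generators of degree $<n$.

If $n=2$, then $l=0$ and $\beta=0$. Let $n\geq3$, and let $v$ be a real place at which $\beta$ is non-zero. Some $\alpha_i$ with $i\leq l$ is non-zero at $v$. Indeed, otherwise the product of the first $l$ quadrics would be rational over $k_v$, and $\beta$ would vanish over $k_v$. Choose $c\in k^\times$ negative at $v$ and positive at the other real places. Then $\{c\}^{n-\deg\alpha_i}\alpha_i$ is an element of $I_n$ which is non-zero at $v$ and at no other real place. By (b), $\beta$ is a sum of such elements. This proves the claim.

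By \eqref{eq:Pfister} and \eqref{eq:tauQ}, the polynomial $\mu_F(R_\alpha)$ is non-zero if and only if $\alpha$ vanishes over $F$. The claim therefore shows that, for $I,J\in\mathcal I$,
$$\mu_{F_I}(R_J)\neq0\quad\Longleftrightarrow\quad J\subset I\,.$$
Suppose that $\sum_Jc_J(\bbL)R_J=0$ is a non-trivial relation with $c_J\in\bbZ[t]$. Choose $I$ minimal for inclusion among the ideals with $c_I\neq0$. Applying $\mu_{F_I}$ gives $c_I\cdot\mu_{F_I}(R_I)=0$ in $\bbZ[t]$, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{Bittner} F.~Bittner, {\em The universal Euler characteristic for varieties of characteristic zero}. Compos. Math. {\bf 140} (2004), 1011--1032.
\bibitem{BT} A.~Borel and J.~Tits, {\em Groupes r\'eductifs}. Publ. Math. IH\'ES {\bf 27} (1965), 55--150.
\bibitem{Borisov} L.~Borisov, {\em The class of the affine line is a zero divisor in the Grothendieck ring}. J. Algebraic Geom. {\bf 27} (2018), 203--209.
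\bibitem{Brosnan} P.~Brosnan, {\em On motivic decompositions arising from the method of Bia{\l}ynicki-Birula}. Invent. Math. {\bf 161} (2005), 91--111.
\bibitem{CGM} V.~Chernousov, S.~Gille and A.~Merkurjev, {\em Motivic decomposition of isotropic projective homogeneous varieties}. Duke Math. J. {\bf 126} (2005), 137--159.
\bibitem{DQ} C.~De Clercq and A.~Qu\'eguiner-Mathieu, {\em Higher Tate traces of Chow motives}. arXiv:2302.12311.
\bibitem{EL} R.~Elman and T.~Y.~Lam, {\em Pfister forms and $K$-theory of fields}. J. Algebra {\bf 23} (1972), 181--213.
\bibitem{Hoffmann} D.~Hoffmann, {\em Motivic equivalence and similarity of quadratic forms}. Doc. Math., Extra Volume Merkurjev (2015), 265--275.
\bibitem{Izh} O.~Izhboldin, {\em Motivic equivalence of quadratic forms}. Doc. Math. {\bf 3} (1998), 341--351.
\bibitem{Kollar} J.~Koll\'ar, {\em Conics in the Grothendieck ring}. Adv. Math. {\bf 198} (2005), 27--35.
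\bibitem{Lam} T.~Y.~Lam, {\em Introduction to quadratic forms over fields}. Grad. Stud. Math. {\bf 67}, AMS, 2005.
\bibitem{LSS} H.-Y.~Lin, P.~Sechin and E.~Shinder, {\em Tate-stable equivalence of motives}. arXiv:2612.40983.
\bibitem{Manin} Yu.~Manin, {\em Correspondences, motifs and monoidal transformations}. Mat. Sb. {\bf 77} (1968), 475--507.
\bibitem{Milnor} J.~Milnor, {\em Algebraic $K$-theory and quadratic forms}. Invent. Math. {\bf 9} (1970), 318--344.
\bibitem{Rost} M.~Rost, {\em The motive of a Pfister form}. Preprint, 1998.
\bibitem{Tab1} G.~Tabuada, {\em Jacques Tits motivic measure}. arXiv:2012.09832.
\bibitem{Tab2} G.~Tabuada, {\em Grothendieck classes of quadrics and involution varieties}. arXiv:2206.04653.
\bibitem{Tits} J.~Tits, {\em Classification of algebraic semisimple groups}. Proc. Sympos. Pure Math. {\bf 9}, AMS, 1966, 33--62.
\bibitem{Vishik} A.~Vishik, {\em Motives of quadrics with applications to the theory of quadratic forms}. Lecture Notes in Math. {\bf 1835}, Springer, 2004, 25--101.
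\end{thebibliography}

\end{document}
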